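\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Slabs and determination of convex bodies.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 3$ we construct two origin-symmetric convex bodies in $\mathbb R^n$ that contain
the ball of radius $t$ in their interiors, have different volumes, and meet every central slab of
width $2t$ in sets of equal volume. This gives a negative answer to the uniqueness problem for
thick sections.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an origin-symmetric convex body in $\mathbb R^n$ and let $t>0$. The {\it thick section
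function} of $K$ is
$$V_{K,t}(\xi)=\vol\{x\in K:\ |(x,\xi)|\le t\},\qquad \xi\in S^{n-1}.$$
As $t\to0$, the ratio $V_{K,t}(\xi)/2t$ tends to the volume of the central section
$K\cap\xi^\perp$. These volumes determine $K$, by the theorem of Minkowski and Funk (see
\cite[Chapter 7]{G}). The following question, for which we refer to the survey of Ryabogin, Yaskin
and Zvavitch \cite{RYZ}, asks if one positive width is also enough.

{\it Suppose that origin-symmetric convex bodies $K$ and $L$ in $\mathbb R^n$ contain the Euclidean
ball of radius $t$ in their interiors, and $V_{K,t}(\xi)=V_{L,t}(\xi)$ for all $\xi\in S^{n-1}$.
Must $K$ and $L$ coincide?}

Yaskin and Yaskina \cite{YY} studied this problem and proved uniqueness in the class of polytopes.
Its closest relative is the problem of Barker and Larman \cite{BL}, where the data are the volumes
of the sections by hyperplanes at distance $t$ from the origin. There too the answer is affirmative
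for polytopes \cite{Y}, while a counterexample in $\mathbb R^4$ has recently been announced in
\cite{X}; see also \cite{HR}. The data of Barker and Larman are the derivatives of $V_{K,t}/2$ with
respect to $t$, so for a fixed $t$ the two problems are different.

In this paper we show that the answer for thick sections is negative in every dimension $n\ge3$.
Arbitrarily close to the ball of radius $t\sqrt{(n+4)/3}$ there are distinct origin-symmetric convex
bodies $K$ and $L$, of positive curvature and of any prescribed finite smoothness, with
$V_{K,t}=V_{L,t}$. Moreover, we can arrange either of the following:
\newline (i) $\vol(K)\ne\vol(L)$, so thick sections do not even determine the volume;
\newline (ii) $\vol(K)=\vol(L)$, so every hyperplane at distance $t$ from the origin cuts off caps
of equal volume from $K$ and $L$.
\newline Our argument does not cover the plane.

It has been known since the work of Ungar \cite{U} and Schneider \cite{S} that integration over
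spherical caps, or over their boundaries, annihilates a spherical harmonic for certain radii. Hence
the problem linearized at a suitable ball has a kernel. This does not yet produce two bodies,
because the other eigenvalues are small divisors, and because the nonlinear terms lose derivatives.
We avoid inverting the linearized operator. We regard the thin layer between $\partial K$ and
$\partial L$ as a source in a wave equation, and build the two boundaries together, step by step,
from the thin parts of the layer towards the thick parts. The error left there is sent back by the
wave equation to thinner parts, and in a high Sobolev norm it decreases on each such trip.
Step-by-step continuation of the profile of a body of revolution was used by Nazarov, Ryabogin and
Zvavitch \cite{NRZ} for maximal sections. The proof of Lemma \ref{Lem:P} follows the
compactness-uniqueness argument of control theory, see \cite{BLR}.

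\section{Thick sections and the wave equation.}

From now on $n\ge3$, $\lambda=(n-2)/2$ and, after a dilation, $t=1$. A point outside the unit ball
is written as $x=\omega/\cos\varphi$ with $\omega\in S^{n-1}$ and $0<\varphi<\pi/2$. Put
$$\cos^2\varphi_0=\frac{3}{n+4},\qquad \tau=\varphi-\varphi_0,\qquad
m(\tau)=\frac{\sin^{\lambda+1}\varphi}{\cos^{n+1}\varphi},$$
so that $dx=m\,\sin^{-\lambda}\varphi\,d\tau\,d\omega$. For a small even continuous function $a$ on
the sphere, $K_a$ is the star body with boundary $\tau=a(\omega)$. If $a$ is small in $C^2$, then
$K_a$ is convex, has positive curvature and contains the unit ball in its interior.

The operator $\Lambda=(-\Delta+\lambda^2)^{1/2}$ on $S^{n-1}$ multiplies spherical harmonics of
degree $j$ by $j+\lambda$. Consider the wave equation
\begin{equation}\label{wave}
\partial_\tau^2u+\Lambda^2u-\frac{\lambda(\lambda+1)}{\sin^2\varphi}\,u=0.
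\end{equation}
Its solutions are $u(\tau)=C(\tau)u(0)+S(\tau)\partial_\tau u(0)$, where $C(\tau)$ and $S(\tau)$
are real multipliers on spherical harmonics. For $K=K_a$ and $L=K_b$ let
$\sigma=\mathbf 1_{\{\tau<a\}}-\mathbf 1_{\{\tau<b\}}$, and define a pair $E(K,L)=(E_1,E_2)$ of
functions on the sphere by
$$E_1=\int m(\tau)\,C(\tau)\sigma(\tau,\cdot)\,d\tau,\qquad
E_2=\int m(\tau)\,S(\tau)\sigma(\tau,\cdot)\,d\tau.$$
Then for every smooth solution $u$ of (\ref{wave})
\begin{equation}\label{pairing}
\iint m\sigma u\,d\tau\,d\omega=\langle E_1,u(0)\rangle+\langle E_2,\partial_\tau u(0)\rangle.
\end{equation}

Let $C_j^\lambda$ be the Gegenbauer polynomials. For even $j$ put
$$\psi_j(\varphi)=\int_\varphi^{\pi/2}C_j^\lambda(\cos\alpha)\sin^{2\lambda}\alpha\,d\alpha,
\qquad y_j=\psi_j\,\sin^{-\lambda}\varphi.$$
The Gegenbauer equation gives $\psi_j''-2\lambda\cot\varphi\,\psi_j'+j(j+2\lambda)\psi_j=0$, and
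for $j\ge2$ it shows that $y_j$ is a nonzero multiple of
$\sin^{\lambda+1}\varphi\,C_{j-1}^{\lambda+1}(\cos\varphi)$. Consequently $y_j(\varphi)Y(\omega)$
solves (\ref{wave}) for each harmonic $Y$ of degree $j$, and $y_4(\varphi_0)=0$.

Denote by $\VV$ the space of pairs $(f_1,f_2)$ of even functions with zero means such that
\begin{equation}\label{V}
y_j(\varphi_0)\langle f_1,Y\rangle+y_j'(\varphi_0)\langle f_2,Y\rangle=0
\end{equation}
for all harmonics $Y$ of even degree $j\ge2$. The functions $y_0$ and $\sin^{-\lambda}\varphi$ are
linearly independent solutions of (\ref{wave}). So there is a pair of constants $z$ which,
substituted for $E$ in the right-hand side of (\ref{pairing}), gives $0$ for $u=y_0$ and $1$ for
$u=\sin^{-\lambda}\varphi$.

\begin{Lem}\label{Lem:crit}
If $E(K,L)\in cz+\VV$, then $V_{K,1}=V_{L,1}$ and $\vol(K)-\vol(L)=c$.
\end{Lem}

\proof By the Funk--Hecke formula, the integral of a harmonic $Y$ of even degree $j$ over
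$\{\xi:|(x,\xi)|\le1\}$ is a constant multiple of $\psi_j(\varphi)Y(\omega)$. By Fubini's theorem,
$\langle V_{K,1}-V_{L,1},Y\rangle$ is then a multiple of (\ref{pairing}) with $u=y_jY$, which is
zero. Since $V_{K,1}-V_{L,1}$ is even and continuous, it vanishes. The second claim is
(\ref{pairing}) with $u=\sin^{-\lambda}\varphi$. \qed

\medskip
The next lemma provides an approximate solution.

\begin{Lem}\label{Lem:ref}
Let $g$ be a spherical harmonic of degree $4$. Then $(g,0)\in\VV$ and
$$E(K_{\e g},K_0)=\e\, m(0)\,(g,0)+\e^2e_\e,$$
where $e_\e$ stays bounded in every $C^N$ as $\e\to0$.
\end{Lem}

\proof The first claim holds because $y_4(\varphi_0)=0$. For small $r$ the hypersurface
$\tau=rg(\omega)$ is spacelike. Let $v_r$ be the solution of (\ref{wave}) with the Cauchy data
$v_r=0$ and $(1-r^2|\nabla g|^2)\,\partial_\tau v_r=mg$ on this hypersurface. It is a smooth
function of $(r,\tau,\omega)$. By Green's formula, for every solution $u$,
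$$\int_{\tau=rg}mgu\,d\omega=\int_{\tau=0}(u\,\partial_\tau v_r-v_r\,\partial_\tau u)\,d\omega.$$
Integrating over $0<r<\e$ and comparing with (\ref{pairing}), we get
$$E(K_{\e g},K_0)=\int_0^\e\big(\partial_\tau v_r(0),\,-v_r(0)\big)\,dr.$$
At $r=0$ the integrand equals $m(0)(g,0)$. \qed

\section{Transfer of errors on the sphere.}

Let $p=1$ if $n\ne8$, and $p=4$ if $n=8$. Write $\omega=(\sin s\,\omega',\cos s\,\omega'')$ with
$\omega'\in S^{p-1}$, $\omega''\in S^{n-p-1}$ and $0\le s\le\pi/2$. In the rest of the paper all
functions and distributions on the sphere are invariant under $O(p)\times O(n-p)$. They depend on
$s$ only, and in particular they are even. We fix the harmonic of degree $4$
$$g(s)=\begin{cases}(n+2)\big((n+4)\sin^2s-3\big)^2-6(n+1),& n\ne8,\\
5\sin^4s-5\sin^2s+1,& n=8.\end{cases}$$
It has two zeros $s_1<s_2$ in $(0,\pi/2)$. Given $s_*\in(s_1,s_2)$, the set
$$Z=\{0,\ s_1,\ s_*,\ s_2,\ \pi/2\}$$
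divides $[0,\pi/2]$ into four {\it basic intervals}. One end of each of them is a zero of $g$. The
other end is one of the points $0,s_*,\pi/2$, which we call {\it terminal}.

Put $s_0=\pi/2-\varphi_0$ and $d=2s_0$, and note that $0<d<\pi/2$. We say that
$s,s'\in[0,\pi/2]$ are {\it related} if $s\pm s'\equiv\pm2\varphi_0\pmod\pi$ for some choice of
signs, that is, if
$$|s-s'|=d,\qquad s+s'=d,\qquad\mbox{or}\qquad s+s'=\pi-d.$$

\begin{Lem}\label{Lem:points}
The point $s_*$ can be chosen so that

i) no two points of $Z$, equal or distinct, are related;

ii) if $s$ is related to a terminal point and lies in a basic interval with terminal end $\xi_*$,
then $|g(s)|<|g(\xi_*)|$.
\end{Lem}

\proof If $n=8$, then $d=60^\circ$ and $\cos2s_i=\pm1/\sqrt5$, so $31^\circ<s_1<32^\circ$ and
$s_2=90^\circ-s_1$. Take $s_*=45^\circ$. Then i) is checked directly. It implies ii), since on each
basic interval $|g|$ is maximal only at the terminal end.

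Let $n\ne8$, so that $s_0\ne\pi/6$. We first check i) for the points $0,s_1,s_2,\pi/2$. We have
$s_1<s_0<s_2$ and $\sin^2s_1+\sin^2s_2=2\sin^2s_0$. The last equality means that
$\cos(s_1+s_2)\cos(s_2-s_1)=\cos d$, whence $s_1+s_2<d$. The only relations still possible are
$2s_2=\pi-d$ and $s_i=\pi/2-d$. They say that $g$ vanishes at $\sin^2s=(n+1)/(n+4)$ or at
$\sin s=(n-2)/(n+4)$, that is,
$$(n+2)(n-2)^2=6(n+1)\qquad\mbox{or}\qquad (n+1)(n+2)(n-8)^2=6(n+4)^2.$$
In the first equation $n+2$ must divide $6$, and $n=4$ is not a solution. In the second, $n+1$ must
divide $54$ and $n+2$ must divide $24$, which is impossible for $n\ge3$.

Now take $s_*=s_0-a$ with a small $a>0$. This point is not related to itself, and it is related to
one of the other four points for only finitely many $a$. So i) holds for small $a$.

On $[0,s_1]$, $[s_1,s_2]$ and $[s_2,\pi/2]$ the function $|g|$ is maximal only at $0$, $s_0$ and
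$\pi/2$, respectively. The points related to terminal ones are $d$, $\pi/2-d$, $s_0+a$, and a point
that tends to $\min(3s_0,\pi-3s_0)$ as $a\to0$. Since $0<s_0<\pi/4$ and $s_0\ne\pi/6$, none of $d$,
$\pi/2-d$, $\min(3s_0,\pi-3s_0)$ belongs to $\{0,s_0,\pi/2\}$. This proves ii) for small $a$,
except at $s=s_0+a$. At that point we use
$$|\sin^2(s_0\pm a)-\sin^2s_0|=\sin a\,\sin(2s_0\pm a)$$
and $\sin(2s_0+a)>\sin(2s_0-a)$, which give $|g(s_0+a)|<|g(s_0-a)|$. \qed

\medskip
Fix such an $s_*$, and let $Z_\eta$ be the closed $\eta$-neighborhood of $Z$. Choose $\eta_0>0$ so
small that no two points of $Z_{3\eta_0}$ are related and $6\eta_0$ is less than the length of each
basic interval. Take smooth cutoff functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\chi=1$ on $Z_{2\eta_0}$, and $\chi$ is supported in $Z_{3\eta_0}$;
\item $\chi_1=1$ within distance $\eta_0$ of the terminal points, and $\chi_1$ is supported within
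distance $2\eta_0$ of them;
\item $\chi_2=1$ within distance $3\eta_0$ of the points related to terminal ones, and $\chi_2$ is
supported within distance $4\eta_0$ of them.
\end{itemize}
By Lemma \ref{Lem:points} we may also assume that, for some $\kappa<1$ and for each basic interval
with terminal end $\xi_*$,
\begin{equation}\label{gain}
|g(s)|\le\kappa\,g_*\ \mbox{ for $s\in\mathrm{supp}\,\chi_2$ in this interval, where }
\ g_*=\min_{|s-\xi_*|\le\eta_0}|g(s)|.
\end{equation}

Let $\HH^k$ be the Sobolev space of invariant pairs $f=(f_1,f_2)$ with the norm
$$\|f\|_k^2=\|\Lambda^kf_1\|_{L_2}^2+\|\Lambda^{k+1}f_2\|_{L_2}^2.$$
Constants denoted by $C$ do not depend on $k$, while those denoted by $C_k$ may. The following lemma
moves an error away from $Z$, modulo $\VV$, and controls where its highest derivatives go.

\begin{Lem}\label{Lem:P}
There is $0<\eta\le\eta_0$ with the following property. For each integer $k\ge1$ there is a linear
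operator $P$, bounded on $\HH^{k-1}$ and on $\HH^k$, such that $Pq=0$ on $Z_\eta$, $q+Pq\in\VV$,
and
\begin{align}
\|Pq\|_k&\le2\|q\|_k+C_k\|q\|_{k-1},\label{P1}\\
\|(1-\chi_2)Pq\|_k&\le C_k\big(\|(1-\chi_1)q\|_k+\|q\|_{k-1}\big).\label{P2}
\end{align}
\end{Lem}

\proof Let $\Pi$ be the orthogonal projection of $\HH^k$ onto $\VV\cap\HH^k$, and $U=2\Pi-I$. This
operator acts on each degree separately, does not depend on $k$, and is unitary on every $\HH^k$.

By the Darboux asymptotic formula \cite[Theorem 8.21.8]{Sz}, applied to $C_{j-1}^{\lambda+1}$ and
to its derivative, the vector $\big(y_j(\varphi_0),\,y_j'(\varphi_0)/(j+\lambda)\big)$ is
proportional to
$$(\cos\vartheta_j,-\sin\vartheta_j)+O(1/j),\qquad
\vartheta_j=(j+\lambda)\varphi_0-(\lambda+1)\pi/2.$$
Thus, in the variables $(f_1,\Lambda f_2)$, the entries of $U$ are linear combinations of the
operators $e^{\pm2i\varphi_0\Lambda}$, up to a multiplier that gains one derivative. The operators
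$e^{\pm2i\varphi_0\Lambda}$ move wave front sets along geodesics by the distance $2\varphi_0$ (see
\cite[Section 1]{DG}). The wave front set of an invariant distribution is conormal to the orbits,
and the geodesics normal to the orbits are the curves $s\mapsto(\sin s\,\omega',\cos s\,\omega'')$,
$s\in\mathbb R$. So singularities pass only between related points. By the closed graph theorem,
$$T=\chi U\chi\qquad\mbox{and}\qquad(1-\chi_2)U\chi_1$$
map $\HH^l$ boundedly into $\HH^{l+1}$ for every $l$.

Put $P_0q=(\chi-1)q+(1-\chi)U\chi q$. Then $P_0q=0$ on $Z_{2\eta_0}$, and
\begin{equation}\label{parametrix}
q+P_0q+Tq=(I+U)\chi q\in\VV.
\end{equation}
The operator $P_0$ satisfies (\ref{P1}) because $U$ is unitary and $[\Lambda^k,\chi]$ has order
$k-1$. It satisfies (\ref{P2}) because $P_0\chi_1=(1-\chi)U\chi_1$.

It remains to remove $Tq$. For $\eta\le\eta_0$ let $N_\eta$ be the space of pairs of invariant
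distributions that are supported in $Z_\eta$ and annihilate the smooth elements of $\VV$. By
(\ref{parametrix}), $N_\eta\subset\ker(I+T^*)$. As $T^*$ gains a derivative, $N_\eta$ is
finite-dimensional and consists of smooth functions. These spaces decrease as $\eta\to0$. Their
intersection is zero, since $Z$ corresponds to a set of measure zero on the sphere. Hence
$N_\eta=0$ for some $\eta$, which we fix.

Let $W$ be the subspace of pairs in $\HH^k$ vanishing on $Z_\eta$. By (\ref{parametrix}), the space
$(\VV\cap\HH^k)+W$ contains the range of the Fredholm operator $I+T$, so it is closed. Its
annihilator lies in $N_\eta$, so it equals $\HH^k$. By the open mapping theorem there is a bounded
linear $Q:\HH^k\to W$ with $q+Qq\in\VV$ for all $q$. Then $P=P_0-QT$ has the required properties,
because $QT$ maps $\HH^{k-1}$ boundedly into $\HH^k$. \qed

\section{Counterexamples for $n\ge3$.}

We shall modify the pair $(K_{\e g},K_0)$ only for $s$ in a compact subset of the interior of
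$I=[\eta/4,\pi/2-\eta/4]$. Quantities that belong to the unmodified pair carry the superscript $0$.
Below $k\ge4$ is even, and $H^k$ is the usual Sobolev space in the variable $s$. The letters
$f,b,h$ will denote unknown functions that range over bounded sets of Sobolev spaces. The constants
in $O(\e)$ may depend on $k$ and on these bounds, but $C$ and $C_k$ do not depend on the bounds.

First we need a local formula for $E$. Let $\mu(s)=(\sin^{p-1}s\,\cos^{n-p-1}s)^{1/2}$. For a pair
$f=(f_1,f_2)$ put
$$f_\pm=\mu f_1\pm(\mu f_2)'.$$
With a fixed $\theta\in C_c^\infty(0,\pi/2)$ equal to $1$ on $I$, define
$$\LL(h_+,h_-)=\Big(\frac{h_++h_-}{2\mu},\ \frac{\theta}{2\mu}\int_0^s(h_+-h_-)\Big).$$
Then $\LL(f_+,f_-)=f$ whenever $f$ is supported in $I$. The operator $\mu\Lambda^2\mu^{-1}$ is
$-\partial_s^2$ plus a smooth potential. Therefore, for $f$ supported in a fixed compact subset of
$(0,\pi/2)$, each of the quantities $\|f\|_k$ and $\|f_+^{(k)}\|_{L_2}+\|f_-^{(k)}\|_{L_2}$ is at
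most $C$ times the other plus $C_k\|f\|_{k-1}$.

For the same reason $\mu u$ satisfies a one-dimensional wave equation with a smooth potential when
$u$ solves (\ref{wave}). We apply Riemann's formula \cite[Chapter V]{CH}. The Riemann function is
smooth and equals $1$ on both characteristics through its vertex, so its first derivatives between
them are $O(\tau)$. With $M(\tau,s)=m(\tau)\mu(s)$ we obtain $E_\pm=X_\pm+r_\pm$ on $I$, where
\begin{align*}
X_\pm(s)&=\int(M\sigma)(\tau,s\pm\tau)\,d\tau,\\
r_\pm(s)&=\int_{-1}^1\!\int\tau^2k_\pm(\tau,s,y)\,\sigma(\tau,s+\tau y)\,d\tau\,dy,
\end{align*}
and the kernels $k_\pm$ are smooth. Suppose that the boundaries are $\tau=\e A(s)$ and
$\tau=\e B(s)$, with $A,B$ bounded in $H^k$. The line $\tau\mapsto(\tau,s+\tau y)$ meets them at
heights that are $O(\e)$ in $H^k$, uniformly in $y$. Hence $r_\pm=O(\e^3)$ in $H^k(I)$. By finite
speed of propagation, $E-E^0$ and $r_\pm-r_\pm^0$ are supported in $I$ for small $\e$. Writing
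$X=(X_+,X_-)$ and $r=(r_+,r_-)$, we get
\begin{equation}\label{local}
E-E^0=\LL(X-X^0)+\LL(r-r^0),\qquad\|\LL(r-r^0)\|_k=O(\e^3).
\end{equation}

Next we describe how $X_+$ and $X_-$ are prescribed. Give the point $(\tau,s\pm\tau)$ the {\it
$\pm$-coordinates} $(s,w)$, where
$$w=\frac1\e\int_0^\tau M(\tau',s\pm\tau')\,d\tau'.$$
If $\partial K$ and $\partial L$ are the graphs of $w_K$ and $w_L$ in $\pm$-coordinates, then
$X_\pm=\e(w_K-w_L)$. Let $M_0=M(0,\cdot)$. The curve $\tau=0$ is $w=0$, and the curve $\tau=\e g$ is
a smooth graph $w=G_\pm(s)=M_0g+O(\e)$. By Taylor's formula, the passage from $+$-coordinates to
$-$-coordinates is
\begin{equation}\label{change}
(s,w)\mapsto\Big(s+\frac{2\e w}{M_0(s)},\ w+\frac{\e M_0'(s)w^2}{M_0(s)^2}\Big)+O(\e^2),
\end{equation}
with the remainder equal to $\e^2$ times a smooth function of $(\e,s,w)$.

Consider a basic interval whose ends are a zero $\xi$ of $g$ and a terminal point $\xi_*$. We write
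the formulas for $\xi<\xi_*$ and $g>0$. In the other cases we reverse the orientation of $s$, or
exchange the roles of the two coordinate systems, or both, so that the step $\Theta$ below points
from $\xi$ to $\xi_*$. Put
$$J=[\xi+\eta/2,\ \xi_*-\eta/2],\qquad J'=[\xi+\eta/4,\ \xi_*-\eta/4].$$
Let $f\in\HH^k$ vanish on $Z_\eta$, and let $b,h\in H^k$ be supported in $J$. Over this basic
interval we define the two boundaries in $+$-coordinates by
\begin{equation}\label{bodies}
w_L=b,\qquad w_K=G_++\e f_++b.
\end{equation}
They agree with the unmodified ones near both ends, and $X_+-X_+^0=\e^2f_+$.

To find $X_-$, start at the point of $\partial L$ with $+$-coordinates $(s,b(s))$. Go to the point
$(s,w_K(s))$ of $\partial K$, and denote its first $-$-coordinate by $\rho(s)$. Decrease its second
$-$-coordinate by $G_-(\rho(s))+\e f_-(\rho(s))+\e h(s)$. Let $(\Theta(s),b^\sharp(s))$ be the
$+$-coordinates of the resulting point. If this point always lies on $\partial L$, that is, if
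$b\circ\Theta=b^\sharp$, then
\begin{equation}\label{Xminus}
X_--X_-^0=\e^2(f_-+h\circ\rho^{-1}).
\end{equation}
Since (\ref{change}) takes the graph of $G_+$ to the graph of $G_-$, we have
\begin{align*}
b^\sharp&=b+\e\Big(f_+-f_-\circ\rho-h+\frac{2M_0'G_+b}{M_0^2}-\frac{2G_+'b}{M_0}\Big)+O(\e^2)\\
&=b+\e\,(f_+-f_-\circ\rho-h-2g'b)+O(\e^2).
\end{align*}
Altogether,
$$\rho=s+\e a_0,\qquad \Theta=s+2\e g+\e^2a_1,\qquad (g\circ\Theta)\,b^\sharp=gb+\e(F-gh),$$
where
\begin{equation}\label{F}
F=g\,(f_+-f_-\circ\rho)+\e a_2.
\end{equation}
Here $a_0$ is a smooth function of $(\e,s,b,f_+)$, and $a_1,a_2$ are smooth functions of
$(\e,s,b,h,f_+,f_-\circ\rho)$. So all three are bounded in $H^k(J')$. Also $a_2=0$ when its last
four arguments vanish, because then $b^\sharp=0$. Thus $F$ is supported in $J$ for small $\e$. The
condition $b\circ\Theta=b^\sharp$ now reads
\begin{equation}\label{cond}
(gb)\circ\Theta-gb=\e(F-gh).
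\end{equation}

On $J'$ the function $g$ is bounded away from zero. Let $D=2g\,\partial_s$.

\begin{Lem}\label{Lem:diff}
Let $l\in\{k-1,k\}$, and let $\Phi\in H^l(J')$ vanish to the left of $J$. For small $\e$ there is a
unique $Y\in H^l(J')$ that vanishes to the left of $J$ and satisfies $Y\circ\Theta-Y=\e\Phi$
whenever $s,\Theta(s)\in J'$. Moreover, for $0\le i\le l$,
$$\|D^iY\|_{L_2(J')}\le C\,\|D^i\Phi\|_{L_2(J')}+O(\e)\,\|\Phi\|_{H^l(J')}.$$
\end{Lem}

\proof Pass to a coordinate $x$ in which $D=\partial_x$. Then $\Theta(x)=x+\e+\e^2\tilde a(x)$ with
$\tilde a$ bounded in $H^k$. The solution is $Y=\e\sum_{\nu\ge1}\Phi\circ\Theta^{-\nu}$, where the
sum is stopped on leaving $J'$. It has at most $C/\e$ terms, and the derivatives of the maps
$\Theta^\nu$ involved are $(1+O(\e^2))^{C/\e}\le2$. So the operator $\Phi\mapsto Y$ has norm at most
$C$ on $L_2$. Differentiating the equation $i$ times and using $H^1\subset L_\infty$, we get
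$$Y^{(i)}\circ\Theta-Y^{(i)}=\e(\Phi^{(i)}+\Phi_i),\qquad
\|\Phi_i\|_{L_2}\le O(\e)\|Y\|_{H^l}.$$
Hence $\|Y^{(i)}\|_{L_2}\le C\|\Phi^{(i)}\|_{L_2}+O(\e)\|Y\|_{H^l}$. Summing over $i$ gives
$\|Y\|_{H^l}\le C_k\|\Phi\|_{H^l}$ for small $\e$, and the estimate follows. \qed

\medskip
Let $Y$ be given by Lemma \ref{Lem:diff} with $\Phi=F$. Fix a smooth function $\zeta$ equal to $1$
for $s\le\xi_*-3\eta/4$ and to $0$ for $s\ge\xi_*-\eta/2$, and put
\begin{equation}\label{new}
b^*=\frac{\zeta Y}{g},\qquad
h^*=\frac1g\Big((1-\zeta\circ\Theta)F-\frac{\zeta\circ\Theta-\zeta}{\e}\,Y\Big).
\end{equation}
Both functions are supported in $J$, and $h^*$ is supported within distance $\eta$ of $\xi_*$. They
are chosen so that
\begin{equation}\label{newcond}
(gb^*)\circ\Theta-gb^*=\e(F-gh^*).
\end{equation}
The factor $\kappa^k$ in the next lemma is what makes the construction work. Set
$$|f|_k=\|f\|_{k-1}+\|(1-\chi_2)f\|_k.$$

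\begin{Lem}\label{Lem:gain}
We have $\|b^*\|_{H^k}\le C_k\|f\|_k+O(\e)$, $\|h^*\|_{H^{k-1}}=O(\e)$, and
$$\|\partial_s^kh^*\|_{L_2}\le C\kappa^k\|f\|_k+C_k|f|_k+O(\e).$$
\end{Lem}

\proof The bound for $b^*$ follows from (\ref{F}) and Lemma \ref{Lem:diff}. On the supports of
$1-\zeta\circ\Theta$ and $\zeta\circ\Theta-\zeta$ both $f_+$ and $f_-\circ\rho$ vanish, so there
$F=\e a_2$. Also $(\zeta\circ\Theta-\zeta)/\e=2g\zeta'+O(\e)$ in $H^k$. Therefore
\begin{equation}\label{hstar}
h^*=-2\zeta'Y+O(\e)\quad\mbox{in }H^k.
\end{equation}

The function $Y_0=\mu f_2$ is bounded in $H^{k+1}$, and $DY_0=g(f_+-f_-)$. Since
$f_-\circ\rho-f_-=O(\e)$ in $H^{k-1}$, Taylor's formula gives
$Y_0\circ\Theta-Y_0=\e F+O(\e^2)$ in $H^{k-1}$. By Lemma \ref{Lem:diff} with $l=k-1$,
$Y-Y_0=O(\e)$ in $H^{k-1}$. But $Y_0=0$ within distance $\eta$ of $\xi_*$. So $Y=O(\e)$ in
$H^{k-1}$ on a neighborhood of $\mathrm{supp}\,\zeta'$, and (\ref{hstar}) gives the second claim.

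For the same reason the terms with fewer than $k$ derivatives of $Y$ contribute $O(\e)$ to
$\partial_s^kh^*$. As $g\ge g_*$ on $\mathrm{supp}\,\zeta'$, Lemma \ref{Lem:diff} yields
$$\|\partial_s^kh^*\|_{L_2}\le\frac{C}{(2g_*)^k}\|D^kY\|_{L_2}+O(\e)
\le\frac{C}{(2g_*)^k}\|D^kF\|_{L_2}+O(\e).$$
By (\ref{F}), and since $\rho-s=O(\e)$ in $H^k$,
$$\|D^kF\|_{L_2}\le C\sum_\pm\big\|(2g)^kf_\pm^{(k)}\big\|_{L_2[\xi,\xi_*]}+C_k\|f\|_{k-1}+O(\e).$$
Write $f=\chi_2f+(1-\chi_2)f$ and apply (\ref{gain}) to the first part. This gives
$$\|D^kF\|_{L_2}\le C(2\kappa g_*)^k\|f\|_k+C_k|f|_k+O(\e),$$
and the last claim follows. \qed

\medskip
We can now prove the main result.

\begin{Thm}\label{Thm:main}
Let $n\ge3$, $t>0$, $N\ge2$ and $c\in\mathbb R$. For every sufficiently small $\e>0$ there are
distinct origin-symmetric convex bodies $K$ and $L$ in $\mathbb R^n$ of class $C^N$ and of positive
curvature, whose radial functions differ from $t\sqrt{(n+4)/3}$ by $O(\e)$ in $C^N$, such that
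$$V_{K,t}(\xi)=V_{L,t}(\xi)\quad\mbox{for all }\xi\in S^{n-1},\qquad\mbox{and}\qquad
\vol(K)-\vol(L)=c\,\e^2.$$
\end{Thm}

\proof We may assume $t=1$. Let $k\ge N+2$ be even, to be chosen below. For
$0<R_0\le R_1\le R_2$ let $\mathcal K$ be the set of all $(f,b,h)$ such that $f\in\HH^k$ vanishes
on $Z_\eta$, the functions $b,h\in H^k$ are supported in the union of the four intervals $J$, and
$$|f|_k\le R_0,\qquad\|f\|_k\le R_1,\qquad\|b\|_{H^k}\le R_2,\qquad\|h\|_{H^k}\le R_2.$$
This set is convex, and it is compact in $\HH^{k-1}\times H^{k-1}\times H^{k-1}$.

Given a point of $\mathcal K$, define $K$ and $L$ by (\ref{bodies}) on each basic interval. Their
boundaries are $\tau=\e A$ and $\tau=\e B$, where $(A,B)=(g,0)$ near $Z$ and $A,B$ are bounded in
$H^k$, hence in $C^N$. Define $b^*$ and $h^*$ by (\ref{new}). Let $\mathbf h$ be the sum over the
four intervals of the pairs $(0,h^*\circ\rho^{-1})$, with the two entries exchanged on those
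intervals where the roles of the coordinate systems are exchanged. Finally put
$$q=e_\e-cz+\LL\mathbf h+\e^{-2}\LL(r-r^0),\qquad f^*=Pq.$$
We show that $(f,b,h)\mapsto(f^*,b^*,h^*)$ maps $\mathcal K$ into itself.

The pair $\mathbf h$ is supported where $\chi_1=1$. Off its support the first component of
$\LL\mathbf h$ vanishes, and the second is $\theta/\mu$ times a locally constant function bounded
by $\|\mathbf h\|_{L_1}$. So Lemma \ref{Lem:gain} gives
\begin{gather*}
\|\LL\mathbf h\|_{k-1}+\|(1-\chi_1)\LL\mathbf h\|_k=O(\e),\\
\|\LL\mathbf h\|_k\le C\kappa^kR_1+C_kR_0+O(\e).
\end{gather*}
By Lemma \ref{Lem:ref}, $\|e_\e-cz\|_k\le C_k$. Using (\ref{local}) and Lemma \ref{Lem:P}, we
obtain
$$|f^*|_k\le C_k+O(\e),\qquad \|f^*\|_k\le C\kappa^kR_1+C_k(1+R_0)+O(\e).$$
Lemma \ref{Lem:gain} also gives $\|b^*\|_{H^k}+\|h^*\|_{H^k}\le C_kR_1+O(\e)$. Since $C$ and
$\kappa$ do not depend on $k$, we can fix $k$ with $C\kappa^k\le1/2$. Then we choose $R_0$, $R_1$
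and $R_2$ large, in this order, and finally $\e$ small. With these choices
$(f^*,b^*,h^*)\in\mathcal K$.

For a fixed $\e$ the map is continuous. Indeed, $b^*$, $h^*$, $\mathbf h$ and $r-r^0$ are obtained
from $(f,b,h)$ by finitely many compositions, inversions, products and integrations, so they depend
on it continuously in the uniform norm. Being bounded in $H^k$, they depend on it continuously in
$H^{k-1}$, and $P$ is bounded on $\HH^{k-1}$. By Schauder's theorem the map has a fixed point.

At the fixed point (\ref{newcond}) becomes (\ref{cond}). Hence (\ref{Xminus}) holds, and
$X-X^0=\e^2\big((f_+,f_-)+\mathbf h\big)$. By (\ref{local}) and Lemma \ref{Lem:ref},
\begin{align*}
E(K,L)&=\e\,m(0)(g,0)+\e^2\big(e_\e+f+\LL\mathbf h\big)+\LL(r-r^0)\\
&=\e\,m(0)(g,0)+\e^2\,(cz+q+Pq)\ \in\ c\,\e^2z+\VV.
\end{align*}
Lemma \ref{Lem:crit} shows that $V_{K,1}=V_{L,1}$ and $\vol(K)-\vol(L)=c\,\e^2$. Both bodies are
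origin-symmetric, and for small $\e$ they are convex with positive curvature. They are distinct
because $A-B=g\ne0$ at $s=0$. \qed

\medskip
A central slab and the two congruent caps outside it make up the whole body. So the case $c=0$ gives
the following

\begin{Cor}
For every $n\ge3$ there are distinct origin-symmetric convex bodies $K$ and $L$ in $\mathbb R^n$,
containing the unit ball in their interiors, such that for all $\xi\in S^{n-1}$
$$\vol\{x\in K:\ (x,\xi)\ge1\}=\vol\{x\in L:\ (x,\xi)\ge1\}.$$
\end{Cor}

\end{document}
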